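# Large N limits are planar: a no-go theorem for tensor models with real action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider any vector, matrix or tensor model with orthogonal or unitary symmetry, a real action, and a $1/N$ expansion starting at order $N^\Delta$ with $\Delta>0$. The ranks, interactions and scalings are arbitrary. We prove that every non-planar Feynman graph has amplitude at most $N^{5\Delta/6+o(1)}$, and that $5/6$ is optimal. For trace-invariant interactions with rational scalings, an order of the expansion is summable if and only if its graphs exclude a minor. Hence no summable order has a continuum limit containing a three-dimensional ball. In odd rank, with positive weights, every interacting large $N$ limit of a standard one-tensor model converges to the Brownian tree. Planarity and the summability criterion both fail for non-real actions.

## 1. Introduction

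Tensor models were introduced to generate random geometries of dimension three and higher, as matrix models generate surfaces [2]. Benedetti, Carrozza, Toriumi and Valette [1] looked for a new continuum limit by sending two index ranges to infinity at different rates. They again found branched polymers and the Brownian sphere. The open problem behind their work is whether any large $N$ limit selects a summable class of graphs with a higher-dimensional continuum limit.

The best previous results concern particular scalings or interactions.

- In Gurau's scaling, the leading graphs are melonic [3] and are branched polymers [4]. Every order is exponentially bounded [5], as it is in the multi-orientable model [6].
- Enhanced quartic models give trees in odd rank, and trees or planar maps in even rank [7, 8]. Sextic models have been analysed in ranks 3 and 4 [9, 10].
- Bonzom [11] proved tree-like behaviour for all $U(N)^3$ models whose interactions are dual to 3-balls, allowing one exceptional interaction.

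The survey [12] records that the known examples are tree-like, planar, or a mixture. It has been suggested that interactions of higher order and rank might give something else [9].

We show that, for real actions, no choice of order, rank or scaling gives a summable class of higher dimension. The idea is to glue a piece of a Feynman graph to its mirror image many times. The existence of the $1/N$ expansion then bounds the operator norms of that piece, and these bounds force a loss on every Kuratowski minor.

Mirror gluing has been used before in tensor models [15, 16], and it underlies reflection positivity for graph parameters [17]. To my knowledge, its consequences for minors and the results below are new.

## 2. Setting and results

### Models

There are finitely many index *colours* $c$. An index of colour $c$ takes $N_c=N^{w_c+o(1)}$ values, where $w_c>0$ is its *weight*.

There are finitely many field species, each with finitely many coloured index slots. Conjugation is a colour-preserving involution on the species and their slots. It is trivial for a real tensor, exchanges $T$ and $\bar T$ for a complex tensor, and exchanges the two slots of a Hermitian matrix.

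An *interaction* is a finite ordered list of *ports*, each with a species, together with a tensor
$$V=\sum_\pi c_\pi(N)\,\delta_\pi .$$
Here $\pi$ runs over the pairings of the slots that respect colours, and $\delta_\pi$ is the corresponding product of Kronecker deltas. The coefficients are arbitrary complex functions of $N$.

A *model* is a finite list of interactions. By classical invariant theory, all invariants of products of orthogonal and unitary groups have this form. Fields in irreducible tensor representations are included by absorbing their projectors into $V$.

The *mirror* of an interaction has the conjugate ports and slots, and the complex conjugate tensor. A model is **real** if its list is closed under mirrors. This is the usual requirement that the action contain the conjugate of each of its terms. (A self-conjugate term may be listed twice, with its ports reordered.) The condition is automatic for real tensors with real coefficients.

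A *fragment* is a nonempty connected graph whose vertices are copies of interactions. Its edges join ports of conjugate species and contract conjugate slots. Unused ports are *legs*. A *Feynman graph* $G$ is a fragment without legs. Its contraction is a number $A_N(G)$, and we put
$$\delta(G)=\limsup_{N\to\infty}\log_N|A_N(G)|,\qquad \Delta=\sup_G\delta(G).$$
As in [13], the model *has a $1/N$ expansion* if $\Delta<\infty$. A graph is *leading* if $\delta(G)=\Delta$. Planarity and minors refer to $G$ as an abstract graph.

A model is *stranded* if each interaction is a single trace invariant $N^{-s}\delta_\pi$, connected or not. Then $\delta(G)$ is the total weight of the index loops minus $\sum_v s_v$.

### Results

**Theorem 1 (planarity).** *Consider a real model with $0\le\Delta<\infty$.*

*(a) Every non-planar Feynman graph has $\delta(G)\le\frac56\Delta$. In particular, if $\Delta>0$, every leading graph is planar. The constant $\frac56$ is optimal.*

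*(b) Every Feynman graph with a $K_7$ minor has $\delta(G)\le0$.*

*(c) If $\Delta/2$ is not a nonnegative integer combination of the weights $w_c$, then no leading graph has a $K_4$ minor.*

Given a partition of $V(G)$ into connected parts, its *quotient* is the simple graph obtained by contracting the parts. The next theorem says that every 3-connected quotient of a leading graph is a 't Hooft diagram for matrices of size $N^{\Delta/2}$.

**Theorem 2 (structure).** *Let $G$ be leading in a real stranded model with $0<\Delta<\infty$, and let $Q$ be a 3-connected quotient of $G$. Every index loop that passes between parts more than twice runs exactly once around a face of the planar graph $Q$. The loops around each face have total weight $\Delta/2$.*

Call a class of Feynman graphs *summable* if, for some $C$, it has at most $C^n$ members with $n$ vertices.

**Theorem 3 (all orders).** *Consider a real stranded model with $\Delta<\infty$ and rational exponents $s,w_c$. For each $a$, exactly one of the following holds for $\mathcal G_a=\{G:\delta(G)=a\}$.*

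*(i) The class $\mathcal G_a$ excludes some $K_t$ as a minor and is summable.*

*(ii) For some $c>0$ and infinitely many $n$, it has at least $(n!)^c$ members with $n$ vertices.*

*If $a>0$, then (i) holds with $t=7$.*

Two metrics are commonly attached to $G$. One is its graph distance. The other is the graph distance on the 1-skeleton of the dual complex. That complex is obtained by assigning a fixed finite connected cell complex to each interaction and gluing these blocks along the edges of $G$.

**Corollary 4 (continuum limits).** *Let $G_n$ be graphs from one summable order in Theorem 3, or graphs with $\delta(G_n)>0$ in any real model with $\Delta<\infty$. Suppose that either metric, multiplied by $\varepsilon_n\to0$, converges in the Gromov–Hausdorff sense to a compact space $X$.*

*(a) No subset of $X$ is homeomorphic to a 3-ball.*

*(b) For the Feynman graph metric, $X$ has topological dimension at most 2.*

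*(c) If the $G_n$ are leading and $\Delta>0$, every Peano subcontinuum of $X$ without cut points embeds in the 2-sphere.*

The corollary is deterministic. It therefore covers every tuning of the couplings and every restriction to a subclass, including the 2PI restriction of [1].

A *standard rank-$d$ model* is a stranded model of one real or complex tensor, whose $d$ indices have distinct colours and range $N$. Each interaction has at least four ports, with equally many $T$ and $\bar T$ in the complex case. This includes the usual $O(N)^d$ and $U(N)^d$ models.

In such a model, $\Delta<\infty$ implies $\Delta\le d$. Indeed, cutting an edge of $G$ and joining $k$ copies in a ring gives exponent $d+k(\delta(G)-d)$. Interactions contribute to the large $N$ two-point function only if some graph has $\delta=d$.

A *rooted leading graph* is a fragment with two ordered legs, $T$ first in the complex case, whose closure is leading. Give each interaction a coupling $\lambda>0$. Let $Y_n$ be the sum of $\prod_v\lambda_v$ over rooted leading graphs with $n$ vertices. When the leading exponent is $d$, the normalized large $N$ two-point function is $1+Y(z)$, where $Y(z)=\sum Y_nz^n$.

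**Theorem 5 (odd rank).** *Consider a real standard model of odd rank $d$ in which $\delta\le d$, with equality for some graph. Then $Y$ is algebraic, and as $n\to\infty$ through the sizes that occur,*
$$Y_n\sim C\,z_c^{-n}n^{-3/2}.$$
*Let $G_n$ be a rooted leading graph with $n$ vertices, chosen with probability proportional to $\prod_v\lambda_v$. For some $c>0$, the space $(G_n,\,cn^{-1/2}d_{G_n})$ with its uniform measure converges in distribution to the Brownian continuum random tree, in the Gromov–Hausdorff–Prokhorov topology.*

## 3. The reflection inequality

The tensor of a fragment $R$ has the form $\psi_R=\sum_\pi c_{R,\pi}(N)\delta_\pi$, where $\pi$ pairs the slots on its legs. Let $|\pi|$ be the total weight of the pairs of $\pi$. Define
$$f(R,\pi)=\limsup_N\log_N|c_{R,\pi}|+\tfrac12|\pi| .$$
This is the exponent of the Euclidean norm of the term $c_{R,\pi}\delta_\pi$.

**Lemma 6.** *In a real model with $\Delta<\infty$, we have $f(R,\pi)\le\Delta/2$. Moreover, split the legs of $R$ into two nonempty sets, and let $x$ be the total weight of the pairs of $\pi$ joining the two sets. Then $2f(R,\pi)\le x$.*

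*Proof.* Use the splitting to view $\psi_R$ as a matrix $M$. Arrange $k$ copies of $R$ and $k$ mirror copies alternately in a ring, gluing along the two sets of legs in turn. This is a Feynman graph with amplitude $\operatorname{Tr}(MM^*)^k$. Hence, for each fixed $k$,
$$\operatorname{Tr}(MM^*)^k\le N^{\Delta+o(1)}.$$

We now isolate the term $\pi$. Assign to the pairs of $\pi$ disjoint blocks of index values, each of size a fixed positive fraction of the relevant $N_c$. Restrict each slot to the block of its pair. This defines a submatrix $M'$ on which $\delta_{\pi'}$ vanishes for every $\pi'\ne\pi$.

The matrix $M'$ is $c_{R,\pi}$ times a tensor product. A pair joining the two sets contributes an identity matrix of size $N^{w_c+o(1)}$. Any other pair contributes a vector of squared norm $N^{w_c+o(1)}$. Thus
$$\operatorname{Tr}(M'M'^*)^k=|c_{R,\pi}|^{2k}\,N^{x+k(|\pi|-x)+o(1)}.$$
Passing to a submatrix does not increase a Schatten norm, so
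$$2k\,f(R,\pi)-(k-1)x\le\Delta .$$
The case $k=1$, in which one set of legs may be empty, gives the first claim. Letting $k\to\infty$ gives the second. ∎

Now partition a Feynman graph $G$ with $\delta(G)>-\infty$ into connected parts $R_1,\dots,R_t$, with $t\ge2$. Each part keeps all its internal edges. Expand each $\psi_{R_i}$ in pairings.

A choice of pairings $\pi_1,\dots,\pi_t$ produces index loops $\gamma$ running between the parts. Let $w_\gamma$ be the weight of $\gamma$. Let its *length* $\ell_\gamma\ge2$ be the number of its passages from one part to another. Then $\sum_i|\pi_i|=\sum_\gamma w_\gamma\ell_\gamma$.

The expansion has finitely many terms, and each loop contributes $N^{w_\gamma+o(1)}$. So for some choice of pairings, with $f_i=f(R_i,\pi_i)$,
$$\delta(G)\le\sum_i f_i-\sum_\gamma w_\gamma\Big(\frac{\ell_\gamma}2-1\Big).\tag{1}$$
Fix such a choice. In a stranded model there is only one term, and (1) is an equality.

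Let $x_{ij}$ be the total weight of the passages between $R_i$ and $R_j$ made by loops of length at least 3. Suppose that $R_i$ is adjacent to $R_j$ and to some other part. A pair of $\pi_i$ that joins a leg leading to $R_j$ with a leg leading elsewhere lies on a loop of length at least 3. Distinct such pairs account for distinct passages. Lemma 6 therefore gives
$$f_i\le\Delta/2,\qquad x_{ij}\ge2f_i.\tag{2}$$
Finally, $\ell/2-1\ge\ell/6$ for $\ell\ge3$, so (1) implies
$$\delta(G)\le\sum_i b_i,\qquad b_i:=f_i-\frac1{12}\sum_{j\ne i}x_{ij}.\tag{3}$$

## 4. Planarity and structure

### Proof of Theorem 1

In a connected graph, the branch sets of a minor can be enlarged to a partition of all the vertices into connected parts.

Suppose that $G$ has a $K_t$ minor with $4\le t\le7$. By (2) and (3),
$$\delta(G)\le\frac{7-t}{6}\sum_i f_i\le\frac{t(7-t)}{12}\,\Delta.\tag{4}$$
For $t=7$ this proves (b). For $t=5$ it gives $\frac56\Delta$.

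Suppose that $G$ has a $K_{3,3}$ minor. The quotient may also have edges within the two sides. A loop of length $\ell\ge3$ crosses between the sides an even number $m\le\ell$ of times. Considering $m\le2$ and $m\ge4$ separately gives $\ell/2-1\ge m/4$. Also $x_{ij}\ge f_i+f_j$ by (2). Hence (1) gives
$$\delta(G)\le\sum_i f_i-\frac14\sum_{ij\in E(K_{3,3})}x_{ij}\le\frac14\sum_i f_i\le\frac34\Delta .$$
By Wagner's theorem [18], every non-planar graph has a $K_5$ or $K_{3,3}$ minor. This proves the bound in (a).

For optimality, take the antisymmetric rank-3 tensor with tetrahedral interaction scaled by $N^{-3/2}$. This model has $\Delta=3$ [14]. Expand the antisymmetrizers on the Feynman graph $K_5$. Each term has 30 passages, and every loop has length at least 3. Exactly one term has ten loops, one around each triangle. Thus $\delta(K_5)=10-\frac{15}2=\frac56\Delta$.

For (c), suppose that a leading graph has a $K_4$ minor. Then (4) is an equality with $t=4$, which forces $f_i=\Delta/2$ and $x_{ij}=\Delta$ for all $i\ne j$.

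The legs of $R_1$ form three bundles, one for each other part. Let $p,q,r$ be the weights of the pairs of $\pi_1$ between the three pairs of bundles. Each of $p+q$, $q+r$ and $p+r$ lies between $2f_1$ and some $x_{1j}$, and so equals $\Delta$. Thus $p=\Delta/2$. But $p$ is a nonnegative integer combination of the weights. ∎

### Proof of Theorem 2

In a stranded model each fragment has a single pairing, so we write $f(R)$. For a connected set $I$ of vertices of $Q$, let $R_I$ be the union of the corresponding parts. Let $y(I)$ be the total weight of the loops of length at least 3 that stay in $I$.

When the parts are joined, each passage of weight $w$ lowers $f$ by $w/2$, and each closed loop of weight $w$ raises it by $w$. Loops of length 2 have no net effect. Therefore
$$f(R_I)=\sum_{i\in I}f_i-\frac12\sum_{\{i,j\}\subset I}x_{ij}+y(I).\tag{5}$$

Suppose that $I$ and its complement are both nonempty and connected. Apply (1) to this two-part partition. Since $\delta(G)=\Delta$, Lemma 6 forces $f(R_I)=\Delta/2$, and no loop crosses the cut more than twice. We use this for three choices of $I$.

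1. If $I$ is a vertex, we get $f_i=\Delta/2$, and every loop visits each part at most once. So loops of length at least 3 project to cycles of $Q$.
2. If $I$ is an edge $ij$, its complement is connected by 3-connectivity. Then (5) gives $x_{ij}=\Delta$.
3. By Theorem 1, $Q$ is planar. The face boundaries of a 3-connected planar graph are induced non-separating cycles [18]. If $I$ is such a cycle, (5) gives $y(I)=\Delta/2$.

The two faces on an edge $ij$ now account for all of $x_{ij}$. So there are no other loops of length at least 3. ∎

## 5. All orders and continuum limits

### Proof of Theorem 3

There are at most $n!\,C_t^n$ labelled simple graphs on $n$ vertices with no $K_t$ minor [19]. Valences are bounded, so choosing interactions, ports, multiple edges and self-loops adds only an exponential factor. A connected graph with labelled ports has at most $n$ automorphisms. Hence excluding a minor implies summability. The assertion for $a>0$ follows from Theorem 1(b).

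It remains to prove (ii) when $\mathcal G_a$ excludes no $K_t$. Let $D$ be a common denominator of all the $s$ and $w_c$. Choose $t\ge8$ with $t>12D|a|$, and choose $G\in\mathcal G_a$ with a $K_t$ minor.

By (2), each term of (3) satisfies
$$b_i\le f_i-\tfrac76\max(f_i,0)\le0 .$$
Moreover, $b_i=0$ only if $f_i=0$ and $x_{ij}=0$ for all $j$. Each $b_i$ is a multiple of $1/(12D)$. If all were negative, we would have $a\le-t/(12D)$, which is false.

So some part $R$ has $f(R)=0$, and none of its pairs joins legs leading to different parts. Divide the other parts into three nonempty groups, and divide the legs of $R$ accordingly. Then
$$\psi_R=N^{o(1)}\,u_1\otimes u_2\otimes u_3$$
for unit vectors $u_1,u_2,u_3$.

Take a connected, properly 3-edge-coloured cubic bipartite multigraph $H$ with $m+1$ white and $m+1$ black vertices. Delete one black vertex. The rest is connected, because any two edges at a vertex lie on a two-coloured cycle. Put $R$ at each white vertex and its mirror at each black vertex. Glue the $j$th groups of legs along the edges of colour $j$.

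The resulting fragment again has tensor $N^{o(1)}u_1\otimes u_2\otimes u_3$. Substituting it for $R$ gives a member of $\mathcal G_a$ with $n=|V(G)|+2m|V(R)|$ vertices.

There are at least $m!$ non-isomorphic choices of $H$: let colours 1 and 2 form one cycle, and choose colour 3 freely. Each Feynman graph arises from at most $C^n$ choices. Indeed, $H$ is recovered by marking the gluing edges with their colours and the vertices as black or white. This proves (ii). ∎

### Proof of Corollary 4

The graphs $G_n$ exclude some fixed $K_t$ as a minor. We claim that if a finite simple graph $H$ embeds topologically in $X$, then $H$ is a minor of $G_n$ for large $n$.

Cut the embedded graph into closed stars $Z_u$ around its vertices and closed arcs $Z_e$ along its edges. These sets are at positive distance from each other, except for incident pairs $(u,e)$. Approximate each by a connected set in the $n$th discrete space, by approximating a fine net and joining nearby points with geodesics. Incident sets can be made to intersect. For all other pairs, the unscaled distance tends to infinity.

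If the discrete space is the dual 1-skeleton, replace each of its vertices $x$ by the set $S_x\subset V(G_n)$ of blocks containing it. The set $S_x$ is connected. If $x$ and $y$ are adjacent, then $S_x$ meets $S_y$. Conversely, if $S_x$ meets $S_y$, then $x$ and $y$ are at bounded distance.

For either metric, we thus obtain connected subsets of $G_n$ that intersect exactly for incident pairs. They contain an $H$ minor, which proves the claim.

Every finite graph embeds in a 3-ball, so (a) follows. In (c), Theorem 1 and the claim show that $X$ contains neither $K_5$ nor $K_{3,3}$. By Claytor's theorem [22], a Peano continuum without cut points that contains neither graph embeds in the sphere.

For (b) we use the theorem of Distel [20] and Liu [21]. For each $r>0$, a graph with no $K_t$ minor is covered by three families of sets of diameter at most $C_tr$, with sets in the same family more than $r$ apart. Transfer such a cover of $\varepsilon_nG_n$ to $X$, for large $n$, and enlarge its sets slightly. This gives open covers of $X$ with multiplicity at most 3 and arbitrarily small mesh. ∎

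## 6. Odd rank: proof of Theorem 5

Since $d/2$ is not an integer, Theorem 1(c) shows that leading graphs have no $K_4$ minor. We encode them by trees with finitely many types, and then compare graph distance with tree distance. Let $q$ be the largest valence in the model.

### 6.1 A canonical decomposition

A *sided fragment* is a fragment $R$ whose legs are divided into two ordered lists $A\ne\emptyset$ and $B$. Form $R^+$ by attaching the $A$-legs to a new vertex $\mathsf a$, attaching the $B$-legs to a new vertex $\mathsf b$, and adding the edge $\mathsf{ab}$. Call $R$ *good* if $R^+$ has no $K_4$ minor.

A rooted leading graph, with its first leg in $A$ and its second in $B$, is good, because $R^+$ is a subdivision of its closure.

**Lemma 7.** *If $R$ is good and $B\neq\emptyset$, exactly one vertex $v$ has both of the following properties.*

*(P1) No component of $R-v$ carries both an $A$-leg and a $B$-leg.*

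*(P2) Either $v$ carries an $A$-leg, or at least two components of $R-v$ do.*

*Proof.* Suppose that $R$ has two disjoint paths from vertices carrying $A$-legs to vertices carrying $B$-legs. Since $R$ is connected, they extend to two disjoint adjacent connected sets. Together with $\mathsf a$ and $\mathsf b$, these form a $K_4$ minor. So by Menger's theorem some vertex meets all $A$–$B$ paths, which is (P1).

Fix an $A$–$B$ path, and let $v$ be its first vertex satisfying (P1). If (P2) fails, one component $C$ of $R-v$ carries all the $A$-legs. Regard $C$ as sided, with its edges to $v$ as the other side. It is good, because $v$ reaches $\mathsf a$ through $\mathsf b$ without entering $C$. The first paragraph, applied to $C$, gives an earlier vertex satisfying (P1). This is a contradiction.

Finally, suppose that a later vertex $v'$ on the fixed path satisfied (P2). Then some path from $A$ to $v'$ would avoid $v$. Continuing along the fixed path would contradict (P1) for $v$. ∎

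Call this vertex the *pivot*. If $B=\emptyset$, let the pivot be the vertex carrying the first $A$-leg. Properties (P1) and (P2) hold in that case too.

The *children* of $R$ are the components of $R-v$, ordered by the ports of $v$. The $A$-legs of a child are its edges to $v$, in port order. Its $B$-legs are the legs it inherits from $R$, in their old order.

Every child $C$ is good. This is clear if it inherits no legs. Otherwise, its inherited legs all lead to the same one of $\mathsf a,\mathsf b$. By (P1) and (P2), $v$ reaches that vertex in $R^+$ without entering $C$. So $C^+$ is a minor of $R^+$.

Iterating turns a rooted leading graph into an ordered tree with one node for each vertex. By induction, every side has at most $q$ legs.

The *type* of a sided fragment records its two lists of leg species and the pairing $\pi$ of their slots. Its tensor is $N^e\delta_\pi$, and we call $e$ its *exponent*. The *production* at a node records its type, the interaction at its pivot, the types of its children, and all connections among ports, children and legs.

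Only finitely many types and productions occur in rooted leading graphs, and from now on we consider only these. Let $\rho$ be the root type. It has exponent 0.

**Lemma 8.** *Rooted leading graphs are in bijection with finite trees of productions with root type $\rho$. Every type can occur below every type. Some production has either at least three children, or two children of which one inherits no leg.*

*Proof.* Suppose that two fragments of the same type occur in leading graphs, with exponents $e$ and $e'$. Exchanging them gives Feynman graphs with exponents $d\pm(e-e')$. Hence $e=e'$.

By induction, every finite tree of productions builds a connected fragment with the prescribed type and exponent. For root type $\rho$, it therefore builds a rooted leading graph. The conditions defining a pivot can be read from the production alone, so decomposing that graph returns the same tree. This proves the bijection.

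The same argument gives a substitution rule. Replacing the fragment at a node by any fragment of the same type and exponent gives a leading graph, and leaves the productions outside that subtree unchanged.

Below any given type, choose a leaf $v$. Insert a fixed rooted leading graph on every self-loop at $v$, and on every leg of $v$ except its first $A$-leg. This preserves the type and exponent, and $v$ remains the pivot.

The vertex $v$ has at least four ports and a positive even number of legs. So the new production has the form stated in the lemma. It also has a child of type $\rho$ or of the mirror type $\bar\rho$.

If $\bar\rho$ occurs below $\rho$, then taking mirrors and substituting shows that $\rho$ occurs below $\bar\rho$. Thus every type leads to $\rho$. By definition, $\rho$ leads to every type. ∎

### 6.2 Enumeration

The generating functions of the types satisfy
$$y_\beta=z\sum_{p\text{ of type }\beta}\lambda_p\prod_{\text{children }\beta'\text{ of }p}y_{\beta'},\qquad Y=y_\rho ,$$
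where $\lambda_p$ is the coupling at the pivot. By Lemma 8, this positive polynomial system is nonlinear and strongly connected.

The Drmota–Lalley–Woods theorem applies to such systems ([23, §VII.6]; see [24] for periodic ones). The solutions are algebraic and have a common radius of convergence $z_c$. They are finite at $z_c$, where the Jacobian has spectral radius 1. Their nonzero coefficients are asymptotic to constant multiples of $z_c^{-n}n^{-3/2}$. This proves the first assertion of Theorem 5.

Give a production $p$ of type $\beta$ the probability
$$\mathbb P(p)=\frac{z_c\lambda_p\prod_{\beta'} y_{\beta'}(z_c)}{y_\beta(z_c)}.$$
This defines an irreducible multitype Galton–Watson tree $T$ with bounded offspring. Its mean matrix is conjugate to the Jacobian, so it is critical. The graph $G_n$ is encoded by $T_n$, the tree $T$ conditioned to have $n$ nodes. The conditioning event has probability of order $n^{-3/2}$.

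We use [25, Theorem 1.1]. It states that a critical, irreducible, nondegenerate multitype Galton–Watson tree with exponential moments, conditioned on its size $n$ and rescaled by a constant times $n^{-1/2}$, converges to the Brownian tree in the Gromov–Hausdorff–Prokhorov topology.

Since $G_n$ and $T_n$ have the same vertex set, it remains to prove that for some $\kappa>0$,
$$n^{-1/2}\max_{u,w}\big|d_{G_n}(u,w)-\kappa\,d_{T_n}(u,w)\big|\longrightarrow0\quad\text{in probability.}\tag{6}$$

### 6.3 Comparison of distances

Let $\varphi>0$ be a right eigenvector of the mean matrix with eigenvalue 1.

**Step 1: legs are close to the pivot.** For a fragment $R$ at a node, let $W(R)$ be the largest number of vertices needed for a path in $R$ from the pivot to one of its legs. We claim that $W$ has exponential tails for every starting type.

Join two given legs recursively. If one child inherits both, work inside that child. Otherwise pass through the pivot, and in each of the at most two children involved, join the inherited leg to the child's first $A$-leg. The resulting path has at most as many vertices as there are explored nodes.

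The explored nodes form a branching process whose types consist of a fragment type and two legs. In the full tree, the expected $\varphi$-mass of each generation is constant. By Lemma 8, the exploration misses some subtree with positive probability, from every starting state. So for large $j$, the expected explored mass in generation $j$ is strictly less than the initial mass, for every starting state.

The exploration is therefore subcritical. It has bounded offspring, so its total size has exponential tails. Applying this inside each child proves the claim.

**Step 2: a law of large numbers along a branch.** Define the usual spine law $\widehat{\mathbb P}$ as follows. At type $\beta$, choose a production $p$ and a distinguished child of type $\beta'$ with probability $\mathbb P(p)\varphi(\beta')/\varphi(\beta)$. Attach independent Galton–Watson trees to the other children, and continue from the distinguished one.

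Consider an event depending on the first $k$ steps of a branch and their side trees. The factors $\varphi$ telescope. Hence the expected number of nodes of $T$ at depth $k$ whose branch satisfies the event is at most a constant times its $\widehat{\mathbb P}$-probability.

Let $R_0\supset R_1\supset\cdots$ be the spine fragments, with pivots $v_0,v_1,\dots$. Let $X_{i,j}$ be the least number of vertices of a path in $R_i\setminus R_j$ joining a leg of $R_i$ to a leg of $R_j$. It is 0 if the two fragments share a leg. This variable depends only on steps $i,\dots,j-1$. For $i<j<l$,
$$X_{i,l}\ge X_{i,j}+X_{j,l},\qquad X_{i,j}\le\sum_{h=i}^{j-1}\Big(1+2\sum_{C}W(C)\Big),\tag{7}$$
where $C$ runs over the side children at step $h$. The second inequality follows by shortening the passage through each side fragment.

The spine types form a finite irreducible Markov chain. Apply Kingman's theorem [26] to the stationary version, using (7) and Step 1. It gives $X_{0,m}/m\to\kappa$ in $L^1$, where
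$$\kappa=\sup_m\widehat{\mathbb E}X_{0,m}/m<\infty .$$
Every type has positive stationary probability, so the convergence holds from each starting type.

By Lemma 8, there are trees with more than $2q$ leaves. In such a tree, some leaf shares no leg with the root fragment. Thus some $X_{0,m}$ is positive with positive probability, and $\kappa>0$.

**Step 3: uniformity.** Put $L=\lceil\log^2n\rceil$ and $m=L^2$. The expected number of nodes of $T$ at depth at most $n$ with $W>L$ is $O(ne^{-cL})$. Conditioning costs only a factor $O(n^{3/2})$. So with high probability, $W\le L$ at every node of $T_n$.

On this event, consider an ancestor $u=v_0$ of a node $w=v_k$. Put $K=\lfloor(k-1)/m\rfloor$ and
$$S=\sum_{r=0}^{K-1}X_{1+rm,\,1+(r+1)m}.$$
Every path from $w$ to $u$ crosses each of these $K$ layers. Conversely, optimal crossings of consecutive layers can be joined through a pivot at cost $O(L)$. Consecutive pivots are at distance at most $L$. Hence
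$$S\le d_{G_n}(u,w)\le S+O(k/L+L^3).\tag{8}$$

By (7), on the same event, each summand of $S$ is at most $CmL$. Truncate the summands at that value. Under $\widehat{\mathbb P}$, each truncated summand has conditional mean $(\kappa+o(1))m$ given the earlier steps. By Azuma's inequality, their sum differs from the sum of these conditional means by at most $\sqrt k\,L^3$, except with probability $2e^{-cL^2}$.

Sum this bound over $k\le n$ and over the depth of $u$, using the first-moment comparison in Step 2, and then condition on $|T|=n$. The height of $T_n$ is $O(\sqrt n)$ in probability. Together with (8), this proves (6) for all ancestor–descendant pairs.

For any other pair $u,w$, let $v$ be their last common ancestor. A path from $u$ to $w$ must leave the child of $v$ that contains $u$. It does so through a leg, at distance $O(L)$ from $v$. Therefore
$$d_{G_n}(u,w)=d_{G_n}(u,v)+d_{G_n}(v,w)+O(L).$$
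This proves (6), and with it Theorem 5. ∎

## 7. The hypotheses are needed

**Reality.** Let $\Sigma$ be a closed connected simplicial $d$-manifold with $n_j$ simplices of dimension $j$. Take one complex field for each $(d-1)$-simplex, with an index of range $N$ for each of its $(d-2)$-faces. Take one interaction $N^{-s}\delta_\pi$ for each $d$-simplex, pairing the slots that belong to the same $(d-2)$-face. The two $d$-simplices sharing a facet use its field and the conjugate field, respectively. Do not add the mirrors.

A Feynman graph is then a connected $m$-sheeted cover of the dual graph of $\Sigma$, and
$$\delta=(n_{d-2}-s\,n_d)\,m-b,\qquad b=\sum_\tau\big(m-\#\text{cycles}(\sigma_\tau)\big).$$
Here $\sigma_\tau$ is the monodromy around the $(d-2)$-simplex $\tau$.

- Let $\Sigma$ be the boundary of the 4-simplex, and let $s=19/10$. The monodromies of the six triangles through one vertex of the dual graph $K_5$ generate a transitive group, so $b\ge m-1$. Thus $\Delta=\frac12$, and the only leading graph is $K_5$. Theorem 1 fails.
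- Let $\Sigma$ be a $d$-torus with $d\ge3$, and let $s=n_{d-2}/n_d$. The leading graphs are the unbranched covers. They correspond to finite-index subgroups of $\mathbb Z^d$, so there are polynomially many of each size. The covers given by $k\mathbb Z^d$, rescaled by $1/k$, have subsequential limits homeomorphic to the $d$-torus. Theorem 3 and Corollary 4 fail.

**Pairwise index contraction.** For the real, permutation-invariant interaction $\sum_i\phi_i^3$, every connected cubic graph has amplitude $N$ and is leading.

**Scope.** We do not classify the planar limits that occur in even rank, and Theorem 5 concerns the Feynman graph metric. Our results also leave open limits in which $\delta(G_n)\to-\infty$, and limits within a non-summable order. Apart from these two possibilities, a stranded model with rational scalings and a $1/N$ expansion can have a manifold of dimension three or more as its continuum limit only if it is not real.
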